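# Type Isomorphisms for Linear Logic with Least and Greatest Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the type isomorphisms of μMALL, linear logic with least and greatest fixed points. To each formula we attach a tree with a winning condition, called its game. We consider the *reduced polarized* formulas, a class in which ⊗, ⅋, ⊕, & and arbitrarily nested fixed points can be combined. We show that two such formulas are isomorphic exactly when their games are, and that circular proofs then suffice to witness the isomorphism. This relation is decidable when μ and ν do not alternate, and $\Pi^0_1$-complete in general. The isomorphisms of μMALL therefore have no effective axiomatization. For the inductive types of reversible programming, isomorphism is equality of counting series, and it is decidable.

## 1. Introduction

A list of elements of type $a\oplus b$ can be cut in front of each $b$, and the pieces can be glued back together. This gives two mutually inverse programs between $[a\oplus b]$ and $[a]\otimes[b\otimes[a]]$. Through the Curry-Howard correspondence, they become two proofs that cancel each other when cut together. Such a pair is a *type isomorphism*.

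The isomorphisms of several logics without recursion are known. Balat and Di Cosmo [BDC99] classified those of multiplicative linear logic, and Di Guardia and Laurent [DGL25] those of its multiplicative-additive extension MALL. Laurent [Lau05] classified those of polarized linear logic by showing that they are isomorphisms of trees. In each case a finite list of equations is complete. With sums and function types in the λ-calculus, no finite list is [FDCB06].

Less is known with recursion. Fiore [Fio04] decided isomorphism for generic recursive polynomial types, which have folding and unfolding but no induction principle. Clairambault [Cla09] described the isomorphisms of arenas with loops inside a game model.

Chardonnet, Saurin and Valiron [CSV25] connected the subject with reversible computation. They translate a reversible language with inductive types into circular proofs of μMALL. Their translation reaches only some isomorphisms, and they propose to reach more by relaxing recursion and by adding coinductive types and changes of polarity. They also leave open whether the composite proofs reduce to the identity. Behind this programme lies a question which, to our knowledge, has remained unanswered.

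*Which formulas of μMALL are isomorphic, and can an effective calculus or programming language capture them?*

We answer the first part for a large class of formulas, and the second part negatively for the whole logic. The class is defined by two conditions (Definition 3.3). A formula is *reduced* if, roughly, it has no empty subformula and no unit as an argument of ⊗ or ⅋. It is *polarized* if recursion through positive connectives alone is inductive, and recursion through negative connectives alone is coinductive. Recursion through both polarities is unrestricted.

**Contributions.** We show the following.

- *Classification* (Theorem 4.8). Two reduced polarized formulas are isomorphic if and only if their games are. The answer is the same for circular proofs, non-wellfounded proofs and proofs with bouncing threads. For non-wellfounded proofs, it is also the same if the composites are required to reduce to an expansion of the axiom.
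- *Decidability* (Theorems 5.2 and 5.3). Two inductive types, such as those of [CSV25] with type parameters, are isomorphic if and only if they have the same counting series, and this is decidable. Isomorphism is also decidable for all reduced polarized formulas without alternation of μ and ν.
- *Undecidability* (Theorem 5.5). Isomorphism of reduced polarized formulas is $\Pi^0_1$-complete. One alternation suffices, with no atoms and no additive units. Hence no effective axiom system or type system captures the isomorphisms of μMALL.

Reading isomorphisms on trees is Laurent's idea [Lau05]. Here the trees are infinite, infinitely branching and carry a winning condition, and the proofs are those of the unpolarized sequent calculus. Other borrowed ideas are credited where they are used.

**Organization of the paper.** Section 2 recalls the background. Section 3 defines games and compares their isomorphisms with those of non-wellfounded proofs. Section 4 programs game isomorphisms as circular proofs and states the classification. Section 5 contains the decidability and undecidability results.

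## 2. Technical Background

### 2.1. Background on μMALL

Formulas are given by
$$F ::= a \mid a^\perp \mid X \mid 1 \mid \bot \mid 0 \mid \top \mid F\otimes F \mid F ⅋ F \mid F\oplus F \mid F \,\&\, F \mid \mu X.F \mid \nu X.F .$$
They have no free variable unless stated otherwise. The atoms $a$ and their negations are the *literals*. The connectives $\otimes,\oplus,1,0$ are *positive* and their duals are *negative*. Fixed points are neither. We write $\Gamma\vdash\Delta$ for $\vdash\Gamma^\perp,\Delta$, and we set $\mathsf{Nat}=\mu X.1\oplus X$ and $[A]=\mu X.1\oplus(A\otimes X)$.

The *graph* of $A$ is the finite graph reached from $A$ by passing to an argument of a binary connective or to the unfolding of a fixed point. Among the formulas that an infinite path visits infinitely often, one is a subformula of all the others, and it is a fixed point. The path is a *μ-path* or a *ν-path* accordingly. As usual, we give *priorities* to the vertices so that the ν-paths are those whose largest priority seen infinitely often is even.

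A *pre-proof* is a possibly infinite derivation built from the rules of MALL, including cut, and the unfolding rules for μ and ν. Exchange is implicit. A pre-proof is *valid*, and is called a *proof*, if every infinite branch carries a thread that is principal infinitely often and follows a ν-path. It is *circular* if it has finitely many distinct subtrees. Bouncing validity [BDKS22] accepts more pre-proofs, and agrees with validity on cut-free ones.

We use the relational semantics [EJ21, EJS25]. The set $|C|$ of *points* of $C$ is defined inductively:

- a point of a literal is a natural number;
- $1$ and $\bot$ have one point, and $0$ and $\top$ have none;
- a point of $C\otimes D$ or $C⅋D$ is a pair of points;
- a point of $C\oplus D$ or $C\,\&\,D$ is a tagged point of $C$ or of $D$;
- a point of a fixed point is $\mathsf{fold}\,x$, where $x$ is a point of its unfolding.

Points are thus finite trees, and $|C|=|C^\perp|$.

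A *witness* in a pre-proof $\pi$ is a finite subtree that contains the root, one premise of each of its & rules, and all premises of its other rules. Its formulas are labelled by points. Context formulas keep their points, the point of a principal formula is built from those of the premises, and the two formulas of an axiom or a cut have the same point. The *denotation* $[\![\pi]\!]$ is the set of tuples found at the roots of witnesses.

**Definition 2.1** (Isomorphism). An *isomorphism* between $A$ and $B$ is a pair of proofs of $A\vdash B$ and $B\vdash A$ whose denotations are mutually inverse bijections.

On data types, this says that both composites fix every value, which is the notion used in [CSV25]. We rely on two known facts.

**(F1)** [BDS16, BDKS22]. Every valid or bouncing-valid pre-proof has a sequence of cut reductions that converges to a cut-free proof.

**(F2)** [Bae12, EJ21, EJS25]. A *finitary proof* is a finite derivation that may use explicit coinduction (from $S\vdash F(S)$ infer $S\vdash\nu X.F$) and, dually, induction. These rules denote the usual (co)iterators. Formulas act functorially on finitary proofs. Every finitary proof translates into a circular proof with the same denotation.

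**Lemma 2.2** (Normal forms). *A sequence of cut reductions converging to a cut-free pre-proof preserves the denotation. Every valid or bouncing-valid pre-proof has the same denotation as some cut-free proof with atomic axioms.*

*Proof.* A reduction step preserves the denotation. It sends a witness to a witness of the same tuple with no more non-cut rules.

Let $\pi_n$ converge to the cut-free $\pi'$. A witness in $\pi'$ is a witness in $\pi_n$ for large $n$. Conversely, a witness in $\pi_0$ with $d$ non-cut rules gives a witness with at most $d$ non-cut rules in every $\pi_n$. Once $\pi_n$ agrees with $\pi'$ beyond depth $d$, this witness lies in the common part.

For the second claim, apply (F1) and expand the axioms. Each new infinite branch carries two dual threads, one of which follows a ν-path. ∎

### 2.2. Background on semilinear sets and series

A subset of $\mathbb N^k$ is *semilinear* if it is a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_d$. We write $|m|$ for the sum of the coordinates of $m$.

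**(F3)** The commutative image of a context-free language is semilinear [Par66]. Semilinear sets are the sets definable in Presburger arithmetic [GS66], and their characteristic series are rational [ES69]. All three statements are effective.

**(F4)** A *commutative Kleene algebra* is a commutative idempotent semiring with an operation $*$ such that $1+xx^*\le x^*$, and such that $xy\le y$ implies $x^*y\le y$. In such an algebra, every finite polynomial system $f_i(\vec x)\le x_i$ has a least solution, given by regular expressions in the coefficients [HK99]. Two regular expressions with the same commutative image are equal in every such algebra. This last theorem is due to Redko and Pilling; see [Con71, Ch. 11] and [Bru19].

**(F5)** A power series is *D-finite* if it satisfies, in each variable, a linear differential equation with polynomial coefficients. The solution of a proper polynomial system is algebraic, and an equation for it can be computed [KS86]. Algebraic series are D-finite. D-finite series are closed under sums, products, coefficientwise products $\odot$ and diagonals. In each case, differential equations for the result can be computed from the given equations [Lip88, Lip89, CCMZ25].

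**(F6)** Consider a game on a finite graph whose winning condition depends on the set of edges used infinitely often. Its winner is computable and has a finite-memory winning strategy [BL69].

## 3. Games and Isomorphisms

### 3.1. The game of a formula

**Definition 3.1** (Shapes). A formula is *stopped* if it is a literal or its main connective is negative. The *positive shapes* of $C$ are the finite trees defined as follows.

- If $C$ is stopped, its only shape is a *hole*, whose formula is $C$.
- The formula $1$ has one shape, with no hole, and $0$ has none.
- The shapes of $C\oplus D$ are the tagged shapes of $C$ and of $D$.
- The shapes of $C\otimes D$ are the pairs of a shape of $C$ and a shape of $D$.
- The shapes of a fixed point are the $\mathsf{fold}\,s$, where $s$ is a shape of its unfolding.

*Negative shapes* are defined by exchanging positive and negative connectives. Shapes are positive unless stated otherwise.

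A point of $C$ is a shape $s$ together with a point for each hole, called its *content*. We write $|s|$ for the set of points of shape $s$.

**Definition 3.2** (Game). For a sign $\varepsilon$, the tree $G^\varepsilon(C)$ is defined as follows. Its root is a *formula node*, whose children are the $\varepsilon$-shapes of $C$. The children of a shape are its holes. A hole whose formula $D$ is a literal is a leaf labelled by $D$. Any other hole is the root of a copy of $G^{-\varepsilon}(D)$.

An infinite branch follows a path in the graph of $C$. It is *winning* if this path is a ν-path. The *game* of $A$ is $G(A)=G^+(A)$. A *game isomorphism* is an isomorphism of trees that preserves labels, winning branches and losing branches.

A point of $A$ amounts to a finite subtree of $G(A)$ with one shape under each formula node, all the holes under each shape, and a number at each labelled leaf. A label-preserving tree isomorphism $\psi$ therefore induces a bijection $|\psi|$ between points.

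**Definition 3.3.** A formula $A$ is *reduced* if:

- (R1) every formula of its graph has a point;
- (R2) for every $C\otimes D$ or $C⅋D$ in its graph, $C$ and $D$ each have at least two points.

It is *polarized* if every infinite path of its graph that avoids negative connectives is a μ-path, and every infinite path that avoids positive connectives is a ν-path.

Both conditions are decidable and invariant under negation. Units may occur as arguments of ⊕ and &. For example, $[a]$, $\mathsf{Nat}\multimap\mathsf{Nat}$, the lazy streams $\nu X.\,1\,\&\,(a\otimes X)$ and the encoded exponential $\nu X.\,a\,\&\,1\,\&\,(X\otimes X)$ are reduced and polarized.

**Lemma 3.4.** *Let $N$ be reduced and stopped.*

1. *If $N$ has exactly one point, then $N=\bot$.*
2. *If $N^\perp$ has a single shape and this shape has a single hole, then $N$ is a literal.*

*Proof.* A literal has infinitely many points. By (R1) and (R2), a formula $C\,\&\,D$ or $C⅋D$ has at least two, and $N\ne\top$. This gives (1).

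For (2), the shape of $1$ has no hole, and $C\oplus D$ has at least two shapes. If $C\otimes D$ has a single shape, so do $C$ and $D$. Each of these two shapes has a hole, by (R2). ∎

### 3.2. From proofs to games

Call a relation *definable* if it is the denotation of a cut-free pre-proof with atomic axioms, valid or not.

**Lemma 3.5** (Factorization). *Let $N_1,\dots,N_n$ be reduced and stopped. Let $f:|N_1|\times\dots\times|N_n|\to|B|$ be a definable injective function. Then there are*

- *a shape $t$ of $B$, with holes of formulas $M_1,\dots,M_r$,*
- *a partition of $\{1,\dots,n\}$ into possibly empty blocks $J_1,\dots,J_r$,*
- *definable injective functions $f_k:\prod_{j\in J_k}|N_j|\to|M_k|$,*

*such that $f$ outputs the shape $t$, with contents given by $f_1,\dots,f_r$.*

*Proof.* We use induction on the size of a smallest point in the image of $f$. If $B$ is stopped, take for $t$ the hole. Otherwise, consider the last rule of the pre-proof of $\vdash N_1^\perp,\dots,N_n^\perp,B$. It is not an axiom, since $B$ is not a literal.

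Suppose that some $N_j^\perp$ is principal. The rule is not the $1$ rule, because the sequent also contains $B$. It is not a ⊕ rule: by (R1), $f$ would be undefined on the points of the other summand.

So $N_j^\perp=C\otimes D$, and one premise, say that of $D$, does not contain $B$. The denotation is the product of the denotations of the premises. Since $f$ is total, the premise of $D$ denotes all tuples of points, and $f$ does not depend on these coordinates. As $D$ has two points, this contradicts injectivity.

Hence $B$ is principal. For the $1$ rule we have $n=0$ and we are done. For a ⊕ rule or an unfolding, apply the induction hypothesis to the premise. For a ⊗ rule, $f$ is the product of two definable injective functions on complementary sets of coordinates. Apply the induction hypothesis to both. ∎

**Lemma 3.6** (One phase). *Assume that the formulas of all holes in shapes of $A$ and $B$ are reduced. Let $f:|A|\to|B|$ be a bijection such that $f$ and $f^{-1}$ are definable. Then there are a bijection $s\mapsto t$ between the shapes of $A$ and of $B$ and, for each $s$, a bijection between the holes of $s$ and of $t$, with the following property. On $|s|$, the function $f$ acts hole by hole, through bijections that are definable and have definable inverses.*

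*Proof.* Negative rules and unfoldings are invertible in cut-free pre-proofs with atomic axioms. To invert one, follow the formula upwards and delete the rule wherever the formula is principal, keeping the chosen premise in the case of &.

Let $s$ have holes $N_1,\dots,N_n$. Finitely many inversions show that the restriction of $f$ to $|s|$ is definable, as a pre-proof of $N_1,\dots,N_n\vdash B$. By Lemma 3.5, $f$ maps $|s|$ into a single $|t|$. Likewise $f^{-1}$ maps $|t|$ into a single shape, which must be $s$. So $s\mapsto t$ is a bijection, $f$ maps $|s|$ onto $|t|$, and the $f_k$ are bijections.

If $J_k$ were empty, $M_k$ would have one point, so $M_k=\bot$ by Lemma 3.4. But $\vdash\bot$ has no cut-free pre-proof. Hence no block is empty and $r\le n$. By symmetry $n\le r$, so each block is a singleton. This gives a bijection $\kappa$ between holes and definable bijections $|N_j|\to|M_{\kappa(j)}|$.

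The inverse $f^{-1}$ factors in the same way, along a bijection $\kappa'$. If $N_j$ has at least two points, changing the $j$-th content changes exactly the $\kappa(j)$-th content of the output. Hence $\kappa'(\kappa(j))=j$, and the corresponding factor of $f^{-1}$ is the required inverse. Otherwise $N_j=M_{\kappa(j)}=\bot$, and the bijection is its own inverse. ∎

**Proposition 3.7** (Rigidity). *Let $A$ and $B$ be reduced. Suppose that two valid or bouncing-valid pre-proofs of $A\vdash B$ and $B\vdash A$ denote inverse bijections $f$ and $f^{-1}$. Then $f=|\psi|$ for a game isomorphism $\psi$.*

*Proof.* By Lemma 2.2, we may take both proofs cut-free with atomic axioms.

*The tree.* Lemma 3.6 defines $\psi$ on the shapes of $A$ and on their holes. Let $g:|N|\to|M|$ be the bijection between two matched holes. A pre-proof of $N\vdash M$ is also one of $M^\perp\vdash N^\perp$. So Lemma 3.6 applies again, to $N^\perp$, $M^\perp$ and $g$.

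If one of $N,M$ is a literal, its negation has a single shape with a single hole. The same then holds for the other, which is a literal by Lemma 3.4. The pre-proof is then an axiom, so $N=M$ and $g$ is the identity.

Otherwise we continue with the shapes of $N^\perp$ and $M^\perp$, which are the negative shapes of $N$ and $M$. Iterating defines a label-preserving tree isomorphism $\psi$. By induction on points, $f=|\psi|$.

*The winning condition.* Let $\pi$ be the proof of $A\vdash B$, and let $\beta$ be an infinite branch of $G(A)$. Using (R1), fix a point for each hole that hangs off $\beta$. This gives an infinite tree $x_\infty$ whose only infinite path is that of $\beta$. Let $x_n$ be a point of $A$ that agrees with $x_\infty$ outside the subtree at the $n$-th formula node of $\beta$. The points $y_n=|\psi|(x_n)$ converge to a tree $y_\infty$ whose only infinite path is that of $\psi(\beta)$.

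Choose a witness $W_n$ of $(x_n,y_n)$ in $\pi$. Since axioms are atomic, the sizes of the $W_n$ tend to infinity. By König's lemma, $\pi$ has an infinite branch each of whose prefixes lies in infinitely many $W_n$.

This branch carries a valid thread. As $\pi$ is cut-free, the thread extends down to the conclusion, so it follows an infinite path from $A^\perp$ or from $B$. Each prefix of this path is a path of $x_n$, respectively $y_n$, for infinitely many $n$. The path is therefore that of $\beta$ or that of $\psi(\beta)$.

In the first case $\beta$ is losing, and in the second $\psi(\beta)$ is winning. So $\psi$ sends winning branches to winning branches. The proof of $B\vdash A$ gives the same for $\psi^{-1}$. ∎

### 3.3. From games to proofs

**Proposition 3.8** (Copycat). *Let $A$ and $B$ be polarized, and let $\psi:G(A)\to G(B)$ be a game isomorphism. There is a cut-free proof $\mathsf{cc}(\psi)$ of $A\vdash B$ that denotes $|\psi|$. The cut of $\mathsf{cc}(\psi)$ with $\mathsf{cc}(\psi^{-1})$ reduces, in the limit, to $\mathsf{cc}(\mathrm{id})$, which is an expansion of the axiom.*

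*Proof.* Starting from $A\vdash B$, repeatedly decompose the leftmost formula on the left that is not stopped. This *left phase* has one open leaf $N_1,\dots,N_n\vdash B$ for each shape $s$ of $A$.

At this leaf, apply the right rules that build $\psi(s)$, sending each $N_j$ to the hole matched with it. This leaves sequents $N\vdash M$. If $N$ is a literal, use an axiom. Otherwise read the sequent as $M^\perp\vdash N^\perp$ and continue with the restriction of $\psi^{-1}$. The resulting pre-proof denotes $|\psi|$.

Suppose that an infinite branch stays in one left phase. By König's lemma it follows an infinite path of a left formula, and this path avoids negative connectives. By polarization it is a μ-path, so it gives a valid thread.

Any other infinite branch follows some $\beta$ in $A$ and $\psi(\beta)$ in $B$. If $\beta$ is losing, the first thread is valid. If $\beta$ is winning, the second is.

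To reduce the cut, commute the left phase of $\mathsf{cc}(\psi)$ below it. At the leaf $s$, the right rules building $\psi(s)$ cancel against the left phase of $\mathsf{cc}(\psi^{-1})$ in finitely many steps. Next, commute down the right rules of $\mathsf{cc}(\psi^{-1})$, which build $s$. What remains is, for each hole, a cut between two mutually inverse copycats. Repeating these steps fairly produces $\mathsf{cc}(\mathrm{id})$. ∎

**Remark 3.9.** Neither hypothesis can simply be dropped.

- The formulas $((\bot\oplus\bot)⅋1)\otimes\bot$ and $\bot\oplus\bot$ have different games, yet their obvious proofs denote inverse bijections. The first violates (R2).
- The formulas $\mu X.a\oplus(a\otimes X)$ and $\nu X.a\oplus(a\otimes X)$ have the same game, but the compactness argument of Proposition 3.7 shows that they are not isomorphic. The second is not polarized.

## 4. Computational Content

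A copycat need not be circular, since it may match infinitely many shapes in an irregular way. In this section we compute such matchings with cuts. There are two obstacles. A linear program cannot discard its input when a test fails, and a thread cannot cross a cut.

### 4.1. Rearranging inductive types

An *inductive type* is a formula built from atoms $a_1,\dots,a_k$ with $0,1,\oplus,\otimes,\mu$. The *weight* of a shape is the vector of $\mathbb N^k$ that counts its holes of each atom. The *counting series* $c_P(m)\in\mathbb N\cup\{\infty\}$ is the number of shapes of $P$ of weight $m$. The *support* of $P$ is the set where $c_P\neq0$. Shapes are coded by numbers in a standard way.

**Lemma 4.1.** *The support of $P$ and the set $\{m: c_P(m)=\infty\}$ are effectively semilinear. One can compute $K$ such that:*

- *if $c_P(m)$ is finite, all shapes of weight $m$ have size at most $K(|m|+1)$;*
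- *otherwise, for every $j$, more than $j$ shapes of weight $m$ have size at most $K(|m|+1+j)$.*

*Hence $c_P$, the rank of a shape among those of its weight, and the shape of given weight and rank are primitive recursive.*

*Proof.* Shapes are derivation trees of a context-free grammar. By (F3), the set of pairs (weight, size) is semilinear. We have $c_P(m)=\infty$ exactly when the sizes above $m$ are unbounded, which is a Presburger condition.

Let $K$ bound the size coordinates of all bases and periods. A pair of weight $m$ uses periods of nonzero weight at most $|m|$ times. Dropping the other periods leaves a size of at most $K(|m|+1)$. A nonzero period of weight zero is available exactly when $c_P(m)=\infty$, and it can then be added $0,\dots,j$ times.

Order shapes by size and then lexicographically. The last claims follow by bounded search. ∎

A *rearrangement* from $P$ to $Q$ assigns to each shape of $P$ a shape of $Q$, together with an atom-preserving bijection between their holes. It acts on points by moving contents.

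**Proposition 4.2** (Realization). *Every primitive recursive rearrangement is the denotation of a finitary proof.*

*Proof.* We describe finitary proofs as linear programs, with three standard tools.

- Numbers can be copied and erased, and every primitive recursive function is programmable [PR89].
- By structural recursion, a proof of $P\vdash\mathsf{Nat}\otimes P$ returns its input together with the code of its shape.
- A finite system of recursive definitions, each with a default program of the same type, can be unfolded to a depth given as input.

For the last tool, let $H$ be the &-product of the function types and let $!H=\nu Y.\,H\,\&\,1\,\&\,(Y\otimes Y)$. The defaults give $\vdash{!H}$. The bodies give $!H\vdash H$, hence $!H\vdash{!H}$ by coinduction, and we iterate this proof.

*Step 1: if the support of $P$ is included in that of $Q$, then some rearrangement from $P$ to $Q$ is denoted by a finitary proof.*

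Write $P\le Q$ for this conclusion. Inductive types modulo this preorder form a commutative Kleene algebra, with $\oplus$, $\otimes$ and lists. Taking supports is a homomorphism.

The formulas in the graph of $P$ solve a polynomial system with one inequality per vertex, whose coefficients are atoms, $0$ and $1$. By nested induction, they form its least solution. By (F4), $P$ is therefore equivalent to a regular expression in the atoms, and so is $Q$. The types $P\oplus Q$ and $Q$ have the same support, so (F4) gives $P\oplus Q\le Q$.

We call these programs *conversions*. They are total, but we do not control the shape they return.

*Step 2: reshaping a semilinear type.*

Write $a^b$ for the tensor of $b_i$ copies of each $a_i$. A *semilinear type* is a finite sum $V$ of types
$$V_j=a^{b_j}\otimes[a^{p_{j,1}}]\otimes\dots\otimes[a^{p_{j,d_j}}].$$
Its shapes are the pairs $(j,n)$, where $n$ gives the lengths of the lists. The weight of $(j,n)$ is $b_j+L_jn$, where the matrix $L_j$ has columns $p_{j,i}$. Every semilinear set is the support of such a type.

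We build a proof of $\mathsf{Nat}\otimes V\vdash V$. Given the code of $(j',n')$ and a point of shape $(j,n)$ with the same weight, it returns the same contents, in some order, in shape $(j',n')$.

Fix $j$ and $j'$. By Dickson's lemma, the equation $b_j+L_jn=b_{j'}+L_{j'}n'$ has finitely many minimal solutions $(c,c')$. Likewise $L_jh=L_{j'}h'$ has finitely many minimal nonzero solutions $(h,h')$. Every solution $(n,n')$ is one $(c,c')$ plus a sum of pairs $(h,h')$. The program computes such a decomposition, and keeps a buffer of type $[a^{L_jh}]$ for each $(h,h')$.

For each term $(h,h')$ of the sum, it removes $h_i$ items from the $i$-th list, for all $i$, and pushes their contents as one item on the buffer. If the lists are too short, it does nothing. It then tests whether the remaining lengths are $c$.

- If so, it regroups the remaining contents into the shape $(j',c')$. It empties the buffers into $V_{j'}$, each item giving $h'_i$ items for the $i$-th list.
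- If not, it empties the buffers back into $V_j$.

All branches are well typed, and on the intended inputs the test succeeds.

*Step 3: producing a prescribed shape.*

For each $D$ in the graph of $Q$, choose a semilinear type $V_D$ with the same support. We define $\mathsf{fill}_D:\mathsf{Nat}\otimes V_D\vdash D$ recursively, with a conversion as default. Given the code of a shape $t$ of $D$ and a point with the weight of $t$, it must return the same contents in shape $t$.

- If $D$ is an atom, $1$ or $0$, use the default.
- If $D$ is a fixed point with unfolding $D'$, convert to $V_{D'}$, call $\mathsf{fill}_{D'}$ and fold.
- If $D=D_1\oplus D_2$, convert to $V_{D_1}\oplus V_{D_2}$. By Step 2, move to a shape of the same weight on the side chosen by $t$. Branch on the side, call the corresponding $\mathsf{fill}$ and inject.
- If $D=D_1\otimes D_2$, convert to $V_{D_1}\otimes V_{D_2}$, which is semilinear up to distributivity. By Step 2, give the two factors the weights of the two halves of $t$. Call $\mathsf{fill}$ on both.

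The shapes requested from Step 2 are found by Lemma 4.1. By induction on $t$, the program is correct once the recursion depth exceeds the height of $t$.

Now let $\theta$ be the given rearrangement. Its existence shows that the support of $P$ is included in that of $Q$. So we can read the input shape $s$, convert $P$ to $V_Q$, and fill the shape $\theta(s)$.

*Step 4: placing the contents.*

Run Step 3 with $\mathsf{Nat}\otimes a_i$ in place of $a_i$, after tagging each content with its destination under $\theta$. Read the tags of the result. Compute a sequence of transpositions, each between two holes of the same atom $a$, that sorts them.

To perform a transposition, define by recursion along an address a program
$$\mathsf{Nat}\otimes D\vdash D\oplus(a\otimes(a\multimap D)).$$
It returns the content at that address together with the function that puts a content back, and returns its input unchanged on failure. Descend to the ⊗ at which the two addresses separate, and extract on both sides. Plug the contents back crosswise, or in their original place if an extraction failed. Finally, erase the tags. ∎

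Denotations of finitary proofs are uniform in the atoms. After formulas are substituted for atoms, these proofs still move contents in the same way.

### 4.2. The matching game

A *matching* between inductive types $\Phi$ and $\Phi'$ is a bijection between their shapes, together with bijections between the holes of matched shapes. Let $R$ be a relation between their atoms. The matching is *within* $R$ if matched holes always carry $R$-related atoms. We call $R$ *feasible* if there is a matching within $R$.

**Lemma 4.3.** *Feasibility is a $\Pi^0_1$ property of $(\Phi,\Phi',R)$. If $R$ is feasible, some matching within $R$ is primitive recursive and has a primitive recursive inverse.*

*Proof.* Call two weights $m,m'$ compatible if their holes can be paired within $R$. This forces $|m|=|m'|$. The relation $R$ is feasible if and only if, for every $n$, there is a matrix $T(m,m')$ such that:

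- it is indexed by the weights with $|m|=|m'|=n$ and has entries in $\mathbb N\cup\{\infty\}$;
- it vanishes on incompatible pairs;
- its row sums are $c_\Phi(m)$ and its column sums are $c_{\Phi'}(m')$.

An entry in a row or column with finite sum is bounded by that sum. All other compatible entries may be taken to be $\infty$. For each $n$ the search for $T$ is thus finite, and it is primitive recursive by Lemma 4.1. This proves the first claim.

For the second, take the first such $T$ for each $n$. Distribute the shapes of each row among its entries by rank, serving the finite entries first and then the infinite ones in rotation. Do the same for columns. Match shapes in order inside each entry, and choose the first pairing of their holes within $R$. ∎

**Lemma 4.4.** *Let $\theta$ be a primitive recursive matching within $R$, and let $Z_{\ell\ell'}$ be an atom for each $(\ell,\ell')\in R$. There is a finitary proof of*
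$$\Phi\big[\ell:=\textstyle\mathop{\&}_{\ell'}Z_{\ell\ell'}\big]\ \vdash\ \Phi'\big[\ell':=\textstyle\bigoplus_{\ell}Z_{\ell\ell'}\big]$$
*whose denotation is the following partial function. A point on the left is a shape $s$ in which each hole has a content and is annotated by a pair of $R$. The function is defined when each annotation consists of the atom of that hole and the atom of its partner under $\theta$. It then moves annotations and contents to $\theta(s)$.*

*Proof.* Consider the vectors of $\mathbb N^R$ whose two marginals lie in the supports of $\Phi$ and $\Phi'$. They form a semilinear set. Let $V$ be a semilinear type with this support, over atoms $z_{\ell\ell'}$.

There is a primitive recursive rearrangement from $\Phi$ to $\mathsf{Nat}\otimes V[z_{\ell\ell'}:=\ell]$. It records the code of $s$ and chooses the first shape of $V$ whose weight counts the pairs matched by $\theta$ in $s$. It places each hole of $s$ at a hole that names its pair.

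There is also a primitive recursive rearrangement from $\mathsf{Nat}\otimes V[z_{\ell\ell'}:=\ell']$ to $\Phi'$. On the shapes just produced, it places the holes in $\theta(s)$ as $\theta$ prescribes. On other shapes, it uses the first shape of $\Phi'$ of the right weight, which exists by the choice of $V$.

Realize both by Proposition 4.2 and perform the substitutions. Between them, apply $V$ functorially to the proofs that project onto $Z_{\ell\ell'}$ and then inject it. ∎

Now let $A$ and $B$ be reduced. A *phase* is a formula $C$ of one of their graphs together with a sign. The *label* of a hole in a shape of this phase is $(D,d)$, where $D$ is its formula and $d$ is the largest priority on the path from $C$ to it.

The labelled shapes of a phase are, up to unfolding steps, the shapes of an inductive type $\Phi_C$ whose atoms are the labels. To build $\Phi_C$, record the running maximum of priorities along the graph and close the cycles with μ. If the sign is negative, read $⅋,\&,\bot$ as $\otimes,\oplus,1$.

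**Definition 4.5** (Matching game). A position is a pair of phases $C,C'$ of the same sign. The play starts from $A,B$ with sign $+$.

Matcher chooses a relation $R$ that is feasible for $\Phi_C,\Phi_{C'}$ and relates the label of a literal only to labels of the same literal. Opponent chooses a pair $((D,d),(D',d'))\in R$ with $D,D'$ not literals. The play continues from $D,D'$ with the opposite sign.

A player who cannot move loses. Matcher wins an infinite play if $\limsup d$ and $\limsup d'$ have the same parity.

**Lemma 4.6.** *Matcher wins if and only if $G(A)$ and $G(B)$ are isomorphic.*

*Proof.* Given an isomorphism $\psi$, Matcher keeps track of a formula node $u$ and of $\psi(u)$. She plays the set of label pairs that $\psi$ matches at $u$, and then moves to a hole realizing Opponent's pair. An infinite play follows a branch and its image, so she wins it.

Conversely, take a winning strategy and fix a matching within each relation that it plays. Applying these matchings from the root downwards defines a label-preserving tree isomorphism. A branch and its image form a play consistent with the strategy, so both are winning or both are losing. ∎

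### 4.3. Circular isomorphisms

Consider finitely many equations $X_p=F_p$, with priorities $\Omega(p)$. We solve them by elimination, in order of increasing priority. The variable $X_p$ is replaced by $\nu X_p.F_p$ if $\Omega(p)$ is even, and by $\mu X_p.F_p$ otherwise. After substituting backwards, we obtain formulas $S_p$ that unfold to $F_p[\vec S/\vec X]$.

A path that crosses the $S_p$ infinitely often is a ν-path exactly when the largest priority crossed infinitely often is even. A path that stays inside one $F_p$ keeps the kind it has there. This is the usual translation of parity conditions into fixed points [AN01].

**Lemma 4.7.** *Let $X_p=F_p$ and $X_p=F'_p$ be two systems with the same priorities. Let $\theta_p$ be finitary proofs of $F_p\vdash F'_p$, with the variables read as atoms. Then there are finitary proofs $e_p$ of $S_p\vdash S'_p$ whose denotations satisfy*
$$e_p=\mathsf{fold}\circ\theta_p\circ F_p(\vec e\,)\circ\mathsf{unfold}.$$

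*Proof.* We use induction on the number of variables. Let $X_1$ be eliminated first, giving $T=\sigma X_1.F_1$ and $T'=\sigma X_1.F'_1$. The induction or coinduction rule gives a proof $\tau$ of $T\vdash T'$ with
$$\tau=\mathsf{fold}\circ\theta_1\circ F_1(\tau,\mathrm{id})\circ\mathsf{unfold}.$$
For $\sigma=\nu$, this uses the naturality of $\theta_1$, which only moves contents.

Apply the induction hypothesis to the remaining equations, with the proofs $\theta_p\circ F_p(\tau,\mathrm{id})$. This gives $e_p$ for $p\neq1$. Set $e_1=\tau\circ T(\vec e\,)$. The required equations follow by functoriality. ∎

**Theorem 4.8** (Classification). *For reduced polarized formulas $A$ and $B$, the following are equivalent.*

1. *The games $G(A)$ and $G(B)$ are isomorphic.*
2. *There is an isomorphism between $A$ and $B$ made of circular proofs.*
3. *There is an isomorphism between $A$ and $B$.*
4. *Two bouncing-valid pre-proofs of $A\vdash B$ and $B\vdash A$ denote inverse bijections.*
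5. *There are cut-free proofs of $A\vdash B$ and $B\vdash A$ whose two cuts reduce, in the limit, to expansions of the axiom.*

*Moreover, the bijections denoted by isomorphisms are exactly the $|\psi|$ for $\psi$ a game isomorphism.*

*Proof.* The implications (2)⇒(3)⇒(4) are immediate. Proposition 3.7 gives (4)⇒(1), Proposition 3.8 gives (1)⇒(5), and Lemma 2.2 gives (5)⇒(3). The last sentence follows from the same two propositions. It remains to prove (1)⇒(2).

By Lemma 4.6 and (F6), Matcher has a finite-memory winning strategy. Let $p$ range over its finitely many reachable configurations. A configuration records the phases $C_p,C'_p$, the memory, and the priorities $d,d'$ of the last move. Put $\Omega(p)=d$, with an arbitrary value at the initial configuration $p_0$.

Let $R_p$ be the relation played at $p$. By Lemma 4.3, choose a matching within $R_p$ that is primitive recursive in both directions. As in Lemma 4.6, these choices define a game isomorphism $\psi$.

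For $(\ell,\ell')\in R_p$, let $Z_{\ell\ell'}$ be the common literal if the labels are those of a literal. Otherwise let it be $X_{p'}$, where $p'$ is the next configuration. For $p$ of positive sign, set
$$F_p=\Phi_{C_p}\big[\ell:=\textstyle\mathop{\&}_{\ell'}Z_{\ell\ell'}\big],\qquad F'_p=\Phi_{C'_p}\big[\ell':=\textstyle\bigoplus_\ell Z_{\ell\ell'}\big].$$
For negative sign, make the same substitutions in the De Morgan duals of $\Phi_{C_p}$ and $\Phi_{C'_p}$, leaving their atoms unchanged. Solve both systems with the priorities $\Omega$. We build three circular proofs,
$$A\vdash S_{p_0},\qquad S_{p_0}\vdash S'_{p_0},\qquad S'_{p_0}\vdash B .$$

*First proof.* Inside a phase, $C_p$ and $S_p$ have the same connectives. Decompose them in parallel, as in the expansion of an axiom, unfolding fixed points as they come. A hole gives a sequent $D\vdash\mathop{\&}_{\ell'}Z_{\ell\ell'}$. Apply the & rules, and continue with an axiom or with the next configuration. This pre-proof is cut-free and circular. It relates a point of $A$ to all its annotated versions.

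A branch that stays in a positive phase follows a μ-path on the left, since $A$ is polarized. A branch that stays in a negative phase follows a ν-path on the right, in the dual of an inductive type. On any other infinite branch, both paths have the kind given by $\limsup d$, so one of the two threads is valid.

*Third proof.* Proceed in the same way, with a case analysis on $\bigoplus_\ell Z_{\ell\ell'}$ at each hole. This pre-proof erases annotations.

A branch that stays in a positive phase follows a μ-path on the left, in an inductive type. A branch that stays in a negative phase follows a ν-path on the right, since $B$ is polarized. Any other infinite branch is a play consistent with the strategy. Its left path has the kind given by $\limsup d$, and its right path the kind given by $\limsup d'$. These agree because Matcher wins, so again one thread is valid.

*Second proof.* For positive $p$, Lemma 4.4 gives a finitary proof of $F_p\vdash F'_p$. For negative $p$, apply Lemma 4.4 to the inverse matching and dualize. The resulting denotation has the same description.

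Lemma 4.7 and (F2) then give a circular proof of $S_{p_0}\vdash S'_{p_0}$. By induction on points, its denotation is defined on exactly one annotated version of each $x\in|A|$, the one prescribed by the matchings. It sends this version to an annotated version of $|\psi|(x)$.

Cutting the three proofs together gives a circular proof that denotes $|\psi|$. Exchanging $A$ and $B$, with the inverse matchings and $\Omega(p)=d'$, gives one that denotes $|\psi|^{-1}$. ∎

## 5. Algorithmic Content

### 5.1. Inductive types

Equality of algebraic series with finite coefficients is decidable [KS86]. Counting series may have infinite coefficients, so they must be compared outside a semilinear set. We do so with D-finite series, a method used for Parikh automata in [BCKN20].

**Lemma 5.1.** *It is decidable whether two inductive types have the same counting series.*

*Proof.* By Lemma 4.1, we can check that $c_P$ and $c_Q$ are infinite on the same set $I$. Let $K$ be a constant of that lemma for both types.

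Let $F_P(\vec x,z)$ count the shapes of $P$ by weight and size. It solves a proper system with one equation per vertex of the graph, of the form $y=zx_i$, $y=z$, $y=0$, $y=z(y_1+y_2)$, $y=zy_1y_2$ or $y=zy_1$. So $H=(F_P-F_Q)/(1-z)$ is algebraic.

For $m\notin I$, the coefficient of $\vec x^{\,m}z^{K(|m|+1)}$ in $H$ is $c_P(m)-c_Q(m)$. We must therefore decide whether the coefficients of $H$ vanish on the semilinear set
$$S=\{(m,K(|m|+1)) : m\notin I\}.$$

Let $\chi_S$ be the characteristic series of $S$. The series $H\odot H\odot\chi_S$ has nonnegative coefficients. Divide it by $(1-z)\prod_i(1-x_i)$ and take the diagonal. The $n$-th coefficient $u_n$ of the result is the sum of the squared coefficients of $H$ over $S\cap[0,n]^{k+1}$.

By (F3) and (F5), we can compute a linear recurrence for $(u_n)$ with polynomial coefficients. Beyond the integer roots of its leading coefficient, each term is determined linearly by the preceding ones. So $(u_n)$ is zero if and only if a computable number of initial terms are zero, and these terms can be computed. ∎

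**Theorem 5.2** (Inductive types). *Two inductive types, reduced or not, are isomorphic if and only if they have the same counting series. In that case there is an isomorphism made of circular proofs. This property is decidable.*

*Proof.* All holes are atoms, so Lemmas 2.2 and 3.6 apply to any isomorphism. A cut-free pre-proof between two atoms is an axiom. The resulting bijection between shapes therefore preserves weights.

Conversely, if the series agree, equality of atoms is a feasible relation. Lemma 4.3 gives two mutually inverse primitive recursive rearrangements. Proposition 4.2 and (F2) realize them by circular proofs. Decidability is Lemma 5.1. ∎

For instance, both types in the opening example have the counting series $1/(1-x_a-x_b)$. The types $[a]$ and $[a]\otimes[a]$ are not isomorphic, whereas $\mathsf{Nat}\otimes[a]$ and $\mathsf{Nat}\otimes[a]\otimes[a]$ are.

### 5.2. Formulas without alternation

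A formula is *alternation-free* if no strongly connected component of its graph contains both a μ-formula and a ν-formula. For such formulas, we replace the winning condition by canonical colours, as in Löding's normal form for weak automata [Löd01].

**Theorem 5.3** (Decidability). *Isomorphism of alternation-free reduced polarized formulas is decidable.*

*Proof.* Define sets of formula nodes of a game as follows. Let $U_{-1}=\emptyset$. Put $u$ in $U_n$ if every infinite branch from $u$ that avoids $U_{n-1}$ is winning (for even $n$) or losing (for odd $n$). By induction, the $U_n$ increase and are closed under descendants.

Every formula node belongs to some $U_n$, by induction on the strongly connected components. Indeed, suppose that $U_n$ contains the nodes whose formulas lie in components strictly below that of $u$. A branch from $u$ that avoids $U_n$ stays in the component of $u$, where all infinite paths are of the same kind. So $u\in U_{n+2}$.

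The *colour* of $u$ is the least $n$ with $u\in U_n$. Colours do not increase along a branch, and a branch is winning exactly when its eventual colour is even. They are defined from the game alone, so game isomorphisms preserve them. Hence game isomorphisms are the tree isomorphisms that preserve labels and colours. The colour of a node depends only on its phase, and it is computed by finding cycles in the finite graph of phases.

We now refine a partition of the literals and phases of $A$ and $B$. Initially, each literal is alone in its class, and phases are grouped by sign and colour. At each round, two phases stay together if their counting series agree once each hole is named by its current class. This is decidable by Lemma 5.1, and the refinement terminates.

By induction on rounds, phases with isomorphic games are never separated. Conversely, the final partition gives a matching between any two equivalent phases that pairs equivalent holes. Applied from the root downwards, these matchings define a tree isomorphism preserving labels and colours. We conclude by Theorem 4.8. ∎

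### 5.3. Undecidability

With alternation, an isomorphism of games can express an *inequality* between counting series. We exploit this by coding polynomials as numbers of children. Kuske, Liu and Lohrey [KLL13] used such a coding for automatic structures.

Fix $k\geq1$. The type $\bigotimes_i\big(a_i^{d_i}\otimes[a_i]^{d_i+1}\big)$, with empty powers omitted, has counting series $m\mapsto\prod_i\binom{m_i}{d_i}$. Every polynomial with coefficients in $\mathbb N$ is a sum of such products. So, given nonzero polynomials $q,r\in\mathbb N[m_1,\dots,m_k]$, we can compute reduced inductive types $Q,R$ with $c_Q=q$ and $c_R=r$.

The type $W=\mathsf{Nat}\otimes[a_1]\otimes\dots\otimes[a_k]$ has infinitely many shapes of every weight. Write $P\cdot D$ for $P\otimes(D\,\&\,1)$, and define
$$L_P(X)=\nu Y.\,(P\cdot Y)\oplus X,$$
$$A=\mu X.\,W\cdot L_Q(X),\qquad B=\mu X.\,\big(W\cdot L_Q(X)\big)\oplus\big(W\cdot L_R(X)\big).$$
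These formulas are reduced. They are polarized, because every cycle through $X$ or $Y$ meets both ⊗ and &.

**Lemma 5.4.** *The games $G(A)$ and $G(B)$ are isomorphic if and only if $r(m)\le q(m)$ for all $m\in\mathbb N^k$.*

*Proof.* Apart from the leaves coming from $1$, each positive shape in these games consists of a shape of $Q$, $R$ or $W$, which we call a *letter*, and one further hole of the form $D\,\&\,1$. That hole has two negative shapes. One leads to a finite subtree, and the other to the next choice of a letter.

An isomorphism of the games thus amounts to an isomorphism between two trees of words, preserving the weights of letters and the winning branches. These trees are as follows.

- In $A$, the first letter is a $W$-letter. Each later letter is a $Q$-letter or a $W$-letter.
- In $B$, there are two copies $W_Q$ and $W_R$ of the $W$-letters, and both are always available. A $W_Q$-letter enters *mode $Q$*, where $Q$-letters are also available. A $W_R$-letter enters *mode $R$*, where $R$-letters are also available.

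In both trees, a branch is winning exactly when it contains finitely many $W$-letters.

Suppose that $r(m)>q(m)$ and that an isomorphism exists. Start at a node of $B$ in mode $R$. It has $r(m)$ children given by $R$-letters of weight $m$. At most $q(m)$ of them correspond to $Q$-letters of $A$, so one corresponds to a $W$-letter. Move to that child and repeat. This builds a winning branch of $B$ that corresponds to a losing branch of $A$, a contradiction.

Suppose now that $r\le q$ everywhere. We match letters weight by weight, according to the mode in $B$.

- At the root, match the $W$-letters with the $W_Q$- and $W_R$-letters.
- In mode $Q$, do the same, and match each $Q$-letter with itself.
- In mode $R$, match the $R$-letters with some of the $Q$-letters of $A$. Match the finitely many remaining $Q$-letters with $W_Q$-letters. Match the $W$-letters of $A$ with the remaining $W_Q$- and $W_R$-letters.

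This defines a tree isomorphism. All $Q$-letters and $R$-letters of $B$ correspond to $Q$-letters of $A$. So a winning branch of $B$ corresponds to a winning branch of $A$.

Conversely, take a branch of $A$ that eventually uses only $Q$-letters. From then on, its partner either stays in mode $R$ and uses only $R$-letters, or reaches mode $Q$. In the latter case it uses only $Q$-letters afterwards. It is winning in both cases. ∎

**Theorem 5.5** (Undecidability). *Isomorphism of reduced polarized formulas is $\Pi^0_1$-complete, in each of the senses of Theorem 4.8. It is $\Pi^0_1$-hard already for formulas built from $1,\oplus,\otimes,\&,\mu,\nu$, without atoms and with one alternation of fixed points.*

*Proof.* The matching game has finitely many positions and candidate relations. By Lemma 4.3, we can enumerate the candidates that are not feasible. At each stage, solve the game in which Matcher may use every candidate not yet refuted, by (F6). Removing moves can only harm her, and eventually all infeasible moves are removed. So she loses the true game if and only if she loses at some stage. By Lemma 4.6, isomorphism is $\Pi^0_1$.

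For hardness, it is $\Pi^0_1$-complete to decide whether a polynomial $f$ with integer coefficients has no zero in $\mathbb N^k$ [Mat93]. Write $f^2=f_+-f_-$ with $f_\pm\in\mathbb N[\vec m]$, and put $q=f_++2$ and $r=f_-+3$. Then $r(m)\le q(m)$ holds exactly when $f(m)\neq0$. Lemma 5.4 and Theorem 4.8 give the reduction.

To remove the atoms, replace $a_i$ by $1\,\&\cdots\&\,1$ with $i+1$ arguments. The formulas remain reduced and polarized. The games of these new holes are finite and pairwise non-isomorphic, while the hole $D\,\&\,1$ has an infinite game. Isomorphisms therefore still preserve weights, and the proof of Lemma 5.4 is unchanged. ∎

**Corollary 5.6.** *The set of isomorphic pairs of μMALL formulas is not recursively enumerable, for circular as well as for non-wellfounded proofs. It has no sound and complete effective axiomatization. No reversible language with recursively enumerable typing has a program of type $A\leftrightarrow B$ exactly when $A$ and $B$ are isomorphic.*

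*Proof.* Each of these would make a $\Pi^0_1$-hard set recursively enumerable. ∎

## 6. Conclusion

**Summary of the contribution.** On reduced polarized formulas, the isomorphisms of μMALL are the isomorphisms of games, and circular proofs relate the same formulas as non-wellfounded ones. The relation is decidable without alternation of fixed points and $\Pi^0_1$-complete with it. The programme of [CSV25] thus has an effective answer for inductive types, given by counting series. It has none once nested coinduction and changes of polarity are both allowed.

**Future works.** The undecidability result concerns the whole logic, but the classification does not, and three questions remain.

- For non-polarized formulas such as $\nu X.\,1\oplus(a\otimes X)$, Proposition 3.7 still gives a necessary condition. A complete invariant must also account for infinite shapes.
- For non-reduced formulas, Remark 3.9 shows that relational equality of proofs is too coarse. A finer equality is needed, as in the treatment of units in [DGL25].
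- Our circular isomorphisms are inverse in the relational sense. We have not shown that they can be chosen so that their cuts reduce to an expanded axiom, as copycats do.

## References

[AN01] A. Arnold and D. Niwiński. *Rudiments of μ-calculus*. Elsevier, 2001.

[Bae12] D. Baelde. Least and greatest fixed points in linear logic. *ACM Trans. Comput. Log.* 13(1), 2012.

[BCKN20] A. Bostan, A. Carayol, F. Koechlin and C. Nicaud. Weakly-unambiguous Parikh automata and their link to holonomic series. *ICALP*, 2020.

[BDC99] V. Balat and R. Di Cosmo. A linear logical view of linear type isomorphisms. *CSL*, 1999.

[BDKS22] D. Baelde, A. Doumane, D. Kuperberg and A. Saurin. Bouncing threads for circular and non-wellfounded proofs. *LICS*, 2022.

[BDS16] D. Baelde, A. Doumane and A. Saurin. Infinitary proof theory: the multiplicative additive case. *CSL*, 2016.

[BL69] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. AMS* 138, 1969.

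[Bru19] P. Brunet. A note on commutative Kleene algebra. arXiv:1910.14381, 2019.

[CCMZ25] S. Chen, F. Chyzak, P. Ma and C. Zhu. Single-exponential bounds for diagonals of D-finite power series. arXiv:2506.22011, 2025.

[Cla09] P. Clairambault. Least and greatest fixpoints in game semantics. *FoSSaCS*, 2009.

[Con71] J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.

[CSV25] K. Chardonnet, A. Saurin and B. Valiron. A Curry-Howard correspondence for linear, reversible computation. *Log. Methods Comput. Sci.* 21(3:4), 2025.

[DGL25] R. Di Guardia and O. Laurent. Type isomorphisms for multiplicative-additive linear logic. *Log. Methods Comput. Sci.* 21(4:24), 2025.

[EJ21] T. Ehrhard and F. Jafarrahmani. Categorical models of linear logic with fixed points of formulas. *LICS*, 2021.

[EJS25] T. Ehrhard, F. Jafarrahmani and A. Saurin. On the denotation of circular and non-wellfounded proofs in linear logic with fixed points. *LICS*, 2025.

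[ES69] S. Eilenberg and M.-P. Schützenberger. Rational sets in commutative monoids. *J. Algebra* 13, 1969.

[FDCB06] M. Fiore, R. Di Cosmo and V. Balat. Remarks on isomorphisms in typed lambda calculi with empty and sum types. *Ann. Pure Appl. Logic* 141, 2006.

[Fio04] M. Fiore. Isomorphisms of generic recursive polynomial types. *POPL*, 2004.

[GS66] S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.

[HK99] M. Hopkins and D. Kozen. Parikh's theorem in commutative Kleene algebra. *LICS*, 1999.

[KLL13] D. Kuske, J. Liu and M. Lohrey. The isomorphism problem on classes of automatic structures with transitive relations. *Trans. AMS* 365, 2013.

[KS86] W. Kuich and A. Salomaa. *Semirings, Automata, Languages*. Springer, 1986.

[Lau05] O. Laurent. Classical isomorphisms of types. *Math. Struct. Comput. Sci.* 15(5), 2005.

[Lip88] L. Lipshitz. The diagonal of a D-finite power series is D-finite. *J. Algebra* 113, 1988.

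[Lip89] L. Lipshitz. D-finite power series. *J. Algebra* 122, 1989.

[Löd01] C. Löding. Efficient minimization of deterministic weak ω-automata. *Inf. Process. Lett.* 79, 2001.

[Mat93] Y. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[Par66] R. Parikh. On context-free languages. *J. ACM* 13, 1966.

[PR89] R. Paré and L. Román. Monoidal categories with natural numbers object. *Studia Logica* 48, 1989.
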